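\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On analyticity and the Wilson ratio in the delocalized phase of the spin-boson model}
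\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a two-level system coupled to massless bosons with spectral density $O(\omega^s)$, $s>0$. This includes the sub-Ohmic models and the Ohmic model of the Kondo problem. We prove that the ground state and its energy are analytic in the tunnelling amplitude, the coupling constant and the parameter of the boson phase group wherever the susceptibility is finite, that is, all the way up to the localization transition. It follows that the boson number has exponential moments. In the same range we determine the leading low temperature term of the free energy. For Ohmic dissipation of strength $\alpha$ this gives the Wilson ratio $2/\alpha$. Analyticity is obtained from a renormalization analysis in which a parity symmetry removes the marginal and relevant terms.
\end{abstract}

\section{Introduction}

The spin-boson model couples a two-level system linearly to a field of massless bosons. It is the standard description of tunnelling with dissipation \cite{Leg}. The field enters through its spectral density, which behaves like $\omega^s$ at low frequencies. For $s\le1$ the coupling is infrared singular. The Ohmic case $s=1$ is the bosonized form of the anisotropic Kondo model \cite{AYH,Leg}.

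For $s\le 1$ the model has a phase transition. Spohn and D\"umcke \cite{SD} and Spohn \cite{Spo} studied it by means of a long range Ising model on the real line. Below a critical coupling the spin is delocalized, and above it the spin is localized. Hasler, Hinrichs and Siebert \cite{HHS1,HHS2} proved that a bound on the susceptibility implies the existence of a ground state. Betz, Hinrichs, Kraft and Polzer \cite{BHKP} proved that there is none at large coupling. See \cite{FH} for recent work without ultraviolet cutoff.

Analyticity has been known only at small coupling. Hasler and Herbst \cite{HH} proved it for the ground state and its energy when $s\ge1$, using operator theoretic renormalization \cite{BFS,GH}. Abdesselam \cite{Abd} treated the energy by a cluster expansion which allows $s<1$. None of these arguments comes close to the critical coupling. Thus it has remained open whether the delocalized phase is a single analytic phase or contains further singularities. For the pressure of Ising ferromagnets of finite range the corresponding question was settled by Ott \cite{Ott}.

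Our main result, Theorem \ref{thm:main}, shows that there are no further singularities. For every $s>0$ the ground state and its energy are analytic at each point of finite susceptibility. This range cannot be enlarged, see Theorem \ref{thm:converse}. For $s<1$ the statement about the ground state appears to be new even at small coupling.

A second open question concerns low temperatures. Wilson \cite{Wil} found, and Nozi\`eres \cite{Noz} explained, that the specific heat of a Kondo impurity is linear in the temperature, with a coefficient proportional to the susceptibility. For the spin-boson model this relation was derived by Sassetti and Weiss \cite{SW}, see also \cite{CZ}. These derivations are not rigorous. The closest mathematical work known to us is that of Newman and Spohn \cite{NS} on the companion relation of Shiba for the decay of correlations. In Theorem \ref{thm:wilson} we prove the relation, at the level of the free energy, throughout the delocalized phase.

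The strategy for Theorem \ref{thm:main} is taken from the work of Hasler and Lejsek \cite{HL} on atoms in non-relativistic qed. They continue a group of phase changes to complex parameters, carry the resulting analytic family through a renormalization analysis in which a symmetry cancels the marginal terms, and deduce exponential decay from analyticity. Our phase changes act on the bosons, and our symmetry is the parity used in \cite{HH}. The new point is that a finite susceptibility replaces the small coupling constant. It says that the spin is bounded by the square root of the excitation energy. We construct a renormalization transformation which preserves this bound for complex parameters. The decomposition into frequency shells follows \cite{Piz,BBKM}, the use of successive block-diagonalizations is in the spirit of \cite{FP}, and the first step adapts the compactness arguments of \cite{Ger,HHS1}. Theorems \ref{thm:converse} and \ref{thm:wilson} are proved with correlation inequalities.

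We work with the unbiased spin-boson model throughout. The passage to the fermionic Kondo model is only a motivation and is not proved here. Section \ref{sec:model} contains the precise statements, and Section \ref{sec:outline} describes the proof.

\section{Model and Statement of Results}\label{sec:model}

Let $\mathfrak h=L^2((0,\infty))$, and let $\omega$ denote both the variable and multiplication by it. Let $\FF(\mathfrak h)$ be the bosonic Fock space with vacuum $\Omega$. We set
\[
\Hf=d\Gamma(\omega),\qquad N=d\Gamma(1),\qquad \Phi(f)=a^*(f)+a(f).
\]
The field operator $\Phi(f)$ is self-adjoint and satisfies
\begin{equation}\label{eq:phi}
\|\Phi(f)u\|\le 2\|\omega^{-1/2}f\|\,\|\Hf^{1/2}u\|+\|f\|\,\|u\| .
\end{equation}
We fix a form factor $v\ge0$ with spectral density $J=v^2$.

\begin{hypothesis}\label{hyp:1}
$J$ is integrable, and $J(\omega)\le C_J\,\omega^s$ for $\omega\le1$, with some $s>0$.
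\end{hypothesis}

The Hamiltonian acts in $\HH=\C^2\otimes\FF(\mathfrak h)$ and is given by
\[
H=-\Delta\sigma_x+\Hf+\lambda\,\sigma_z\Phi(v),\qquad \Delta>0,\quad\lambda\in\R ,
\]
where $\sigma_x,\sigma_z$ are Pauli matrices. It is self-adjoint on $\DD(\Hf)$. We write $E=\inf\spec H$. For $p=(\Delta,\lambda,\theta)\in\C^3$ we define
\begin{equation}\label{eq:Hp}
H(p)=-\Delta\sigma_x+\Hf+\lambda\,\sigma_z\big(\cos\theta\,\Phi(v)+\sin\theta\,\Phi(iv)\big).
\end{equation}
For real $p$ this equals $e^{i\theta N}He^{-i\theta N}$. By \eqref{eq:phi}, $H(p)$ is closed on $\DD(\Hf)$ and $H(p)^*=H(\overline p)$.

Next we define the susceptibility. Let $X_t$ be the stationary Markov process on $\{-1,1\}$ which flips at rate $\Delta$. Its expectation is denoted by $\mathbb E$. For an even, bounded, integrable and piecewise continuous kernel $U\ge0$, let $\inn{\cdot}_{L,U}$ be the normalized expectation with the additional weight
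\[
\exp\Big(\frac12\int_{-L}^L\int_{-L}^L U(t-t')X_tX_{t'}\,dt\,dt'\Big).
\]
The limit $G[U](t)=\lim_{L\to\infty}\inn{X_0X_t}_{L,U}$ exists by monotonicity. The kernel which belongs to $H$ is
\[
W(t)=\lambda^2\int_0^\infty J(\omega)e^{-\omega|t|}\,d\omega ,
\]
see Appendix \ref{app}. We set $G=G[W]$ and define the static susceptibility
\[
\chi=\chi(\Delta,\lambda)=\int_\R G(t)\,dt\in(0,\infty].
\]

\begin{remark}
The susceptibility increases with $|\lambda|$. Hence there is a $\lambda_{\rm c}(\Delta)\in(0,\infty]$ such that $\chi$ is finite for $|\lambda|<\lambda_{\rm c}$ and infinite for $|\lambda|>\lambda_{\rm c}$. This is the localization threshold of \cite{SD,Spo}, cf.\ \cite{ABF,ACCN} for the underlying lattice results. We do not need any information about its value.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:1}. Let $\Delta_0>0$ and $\lambda_0\in\R$ satisfy $\chi(\Delta_0,\lambda_0)<\infty$. Then $p_0=(\Delta_0,\lambda_0,0)$ has a neighborhood $\mathcal U\subset\C^3$ on which $H(p)$ has an eigenvalue $E(p)$ and an eigenvector $\Psi(p)$ such that
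\begin{enumerate}[(i)]
\item $p\mapsto E(p)$ and $p\mapsto\Psi(p)$ are analytic on $\mathcal U$;
\item for real $p\in\mathcal U$, the eigenvalue $E(p)$ is simple and equals $\inf\spec H(p)$.
\end{enumerate}
\end{theorem}

Analyticity in $\theta$ gives exponential decay in the boson number. The argument is a variant of O'Connor's lemma \cite{OC}, which is used for the electron position in \cite{HL}.

\begin{corollary}\label{cor}
Assume Hypothesis \ref{hyp:1}. Wherever $\chi<\infty$, the ground state energy and the ground state projection of $H$ are real analytic in $(\Delta,\lambda)$, and the ground state lies in $\DD(e^{aN})$ for some $a>0$.
\end{corollary}

\begin{proof}
The operator
\[
P(p)=\frac{|\Psi(p)\rangle\langle\Psi(\overline p)|}{\inn{\Psi(\overline p),\Psi(p)}}
\]
is analytic near $p_0$, and for real $p$ it is the ground state projection. Normalize $\Psi=\Psi(p_0)$. For small real $\theta$, simplicity of the eigenvalue gives
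\[
\Tr\big(P(p_0)P(\Delta_0,\lambda_0,\theta)\big)=|\inn{\Psi,e^{i\theta N}\Psi}|^2 .
\]
The right side is the characteristic function of $N_1-N_2$, where $N_1,N_2$ are independent and distributed like $N$ in the state $\Psi$. It is analytic near $\theta=0$. Therefore $|N_1-N_2|$ has a finite exponential moment, and then so has $N_1$.
\end{proof}

For the remaining two results we prescribe the infrared behavior exactly.

\begin{hypothesis}\label{hyp:2}
$J$ is integrable, and $\omega^{-s}J(\omega)\to c_J\in(0,\infty)$ as $\omega\downarrow0$, with some $s>0$.
\end{hypothesis}

The next theorem shows that the conclusion of Corollary \ref{cor} fails whenever $\chi=\infty$. Closely related criteria can be found in \cite{Spo,BHKP}.

\begin{theorem}\label{thm:converse}
Assume Hypothesis \ref{hyp:2}. If $H$ has a ground state in $\DD(N^{1/2})$, then $\chi<\infty$.
\end{theorem}

At inverse temperature $\beta$ we use the periodized kernel $U_\beta(t)=\sum_{n\in\Z}U(t+n\beta)$. The free energy of the impurity is $F_\beta=F_\beta[W]$, where
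\begin{equation}\label{eq:F}
e^{-\beta F_\beta[U]}=2e^{\beta\Delta}\,\mathbb E\Big[1_{X_0=X_\beta}\exp\Big(\frac12\int_0^\beta\!\!\int_0^\beta U_\beta(t-t')X_tX_{t'}\,dt\,dt'\Big)\Big].
\end{equation}
This is the usual definition \cite{SD,Leg}. For a field with finitely many modes and $U=W$, the right side equals $\Tr e^{-\beta H}/\Tr e^{-\beta\Hf}$.

\begin{theorem}\label{thm:wilson}
Assume Hypothesis \ref{hyp:2} and $\chi<\infty$. Then, as $\beta\to\infty$,
\[
F_\beta=E-\chi\,\lambda^2c_J\,\Gamma(1+s)\,\zeta(1+s)\,\beta^{-1-s}+o(\beta^{-1-s}),
\]
where $\zeta$ is the Riemann zeta function.
\end{theorem}

\begin{remark}
For $s=1$ the dissipation strength of \cite{Leg} is $\alpha=2\lambda^2c_J$, and the susceptibility of the spin $\sigma_z/2$ is $\chi_{\rm s}=\chi/4$. The theorem then says that
\[
F_\beta=E-\tfrac12\gamma\beta^{-2}+o(\beta^{-2}),\qquad \gamma=\tfrac{2\pi^2}{3}\,\alpha\,\chi_{\rm s}.
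\]
Thus the Wilson ratio $4\pi^2\chi_{\rm s}/(3\gamma)$ equals $2/\alpha$, for every $\Delta$ and every ultraviolet cutoff. The limit $\alpha\to1$ corresponds to the isotropic Kondo model and gives Wilson's value $2$.
\end{remark}

\section{Outline of the Proof}\label{sec:outline}

The bosons with frequencies in $[\rho,2\rho)$ produce a field of size $\rho^{(1+s)/2}$. The energy gap on this scale is of order $\rho$. Hence the interaction is marginal for $s=1$ and relevant for $s<1$. Parity makes the expectation of $\sigma_z$ in the ground state vanish. If in addition $\chi<\infty$, then the matrix elements of $\sigma_z$ between states of excitation energy at most $\rho$ are $O(\rho^{1/2})$. The effective coupling is then $O(\rho^{s/2})$, which is summable over dyadic scales for any value of $\lambda$.

In Section \ref{sec:forms} we introduce norms which express this property. In Section \ref{sec:ini} we consider real parameters and an infrared cutoff $\kappa$. We verify the property there and show that the spectral gap is at least $\kappa/2$. In Section \ref{sec:ren} we show that one Feshbach step preserves the property for complex parameters. The iteration is carried out in Section \ref{sec:main}. Theorems \ref{thm:converse} and \ref{thm:wilson} are proved in Section \ref{sec:low}. The known facts about the Ising model which we use are stated in Appendix \ref{app}.

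\section{Symmetry and Spaces of Forms}\label{sec:forms}

The parity $\sigma_x(-1)^N$ commutes with $H(p)$ for all $p\in\C^3$, and it anticommutes with $\sigma_z$. We formulate the renormalization step for abstract data with such a symmetry.

\begin{definition}
A {\bf reference system of scale} $\rho>0$ consists of a Hilbert space $\XX$, a self-adjoint operator $K\ge0$, a unit vector $\xi$, and a unitary involution $\Pi$ commuting with $K$, such that
\[
\ker K=\C\xi,\qquad K\ge\rho\ \text{ on }\ \xi^\perp .
\]
An operator is {\bf even} if it commutes with $\Pi$, and {\bf odd} if it anticommutes with $\Pi$.
\end{definition}

Since $\Pi\xi=\pm\xi$, we have
\begin{equation}\label{eq:odd}
\inn{\xi,B\xi}=0\qquad\text{for every odd }B .
\end{equation}
Let $P=|\xi\rangle\langle\xi|$, $Q=1-P$ and $\Lambda=(K+\rho)^{1/2}$. Then
\begin{equation}\label{eq:Q}
\rho^{1/2}\|Qu\|\le\|K^{1/2}u\|,\qquad\|\Lambda Qu\|\le\sqrt2\,\|K^{1/2}u\| .
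\end{equation}
By a form we mean a bounded operator from $\XX_+=\DD(\Lambda)$ to its antidual $\XX_-$. For a form $V$ we set $\|V\|_\rho=\|\Lambda^{-1}V\Lambda^{-1}\|$. Furthermore, $|T|_1$ and $|B|_{1/2}$ denote the best constants in
\begin{align*}
|\inn{u,Tu'}|&\le|T|_1\,\|K^{1/2}u\|\,\|K^{1/2}u'\|,\\
|\inn{u,Bu'}|&\le|B|_{1/2}\big(\|K^{1/2}u\|\,\|u'\|+\|u\|\,\|K^{1/2}u'\|\big),\qquad u,u'\in\XX_+ .
\end{align*}
If $|T|_1<\infty$, then $T\xi=T^*\xi=0$. The next lemma shows how these two norms are recovered from weaker bounds.

\begin{lemma}\label{lem:upgrade}
\begin{enumerate}[(a)]
\item If $T$ is a form with $T\xi=T^*\xi=0$, then $|T|_1\le2\|T\|_\rho$.
\item If $B$ is odd and $|\inn{u,Bu'}|\le b\,(\|\Lambda u\|\|u'\|+\|u\|\|\Lambda u'\|)$ on $\XX_+$, then $|B|_{1/2}\le4b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $T=QTQ$ and \eqref{eq:Q}. For (b), the symmetry \eqref{eq:odd} gives
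\[
\inn{u,Bu'}=\inn{Qu,Bu'}+\inn{Pu,BQu'} .
\]
By \eqref{eq:Q} and $\|\Lambda u'\|\le\|K^{1/2}u'\|+\rho^{1/2}\|u'\|$, the first term is bounded by
\[
b\big((1+\sqrt2)\|K^{1/2}u\|\|u'\|+\|u\|\|K^{1/2}u'\|\big).
\]
Since $\|\Lambda Pu\|\le\rho^{1/2}\|u\|$, the second is bounded by $b(1+\sqrt2)\|u\|\|K^{1/2}u'\|$.
\end{proof}

We now add the bosons with frequencies in $I=[\rho,2\rho)$. The data
\begin{gather*}
\XX'=\XX\otimes\FF(L^2(I)),\qquad K'=K\otimes1+1\otimes\Hf,\\
\xi'=\xi\otimes\Omega,\qquad \Pi'=\Pi\otimes(-1)^N
\end{gather*}
form a reference system of scale $\rho/2$.

\begin{lemma}\label{lem:shell}
Let $T$ be a form, $B$ a bounded operator on $\XX$, and $f\in L^2(I)$. Then, with the norms on the left taken in the new system,
\begin{gather*}
|T\otimes1|_1\le|T|_1,\qquad|B\otimes1|_{1/2}\le|B|_{1/2},\\
\|B\otimes\Phi(f)\|_{\rho/2}\le8\,|B|_{1/2}\,\|\omega^{-1/2}f\| .
\end{gather*}
\end{lemma}

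\begin{proof}
For the first two bounds, expand in an orthonormal basis of the second factor and use the Cauchy--Schwarz inequality and $K\otimes1\le K'$.

For the third, represent $\Phi(f)$ as multiplication by a real function on some measure space. Vectors in $\XX'$ become $\XX$-valued functions on this space. We apply the definition of $|B|_{1/2}$ pointwise and integrate. This gives
\[
|\inn{u,(B\otimes\Phi(f))u'}|\le|B|_{1/2}\big(\|K'^{1/2}u\|\,\|\Phi(f)u'\|+\|\Phi(f)u\|\,\|K'^{1/2}u'\|\big).
\]
Finally, \eqref{eq:phi} and $\|f\|\le(2\rho)^{1/2}\|\omega^{-1/2}f\|$ imply
\[
\|\Phi(f)u\|\le4\|\omega^{-1/2}f\|\,\|(K'+\rho/2)^{1/2}u\| .\qedhere
\]
\end{proof}

\section{The Initial Hamiltonian}\label{sec:ini}

In this section we assume Hypothesis \ref{hyp:1} and fix $\Delta>0$ and $\lambda\in\R$ with $\chi<\infty$. For $\kappa>0$ let
\[
\HH_\kappa=\C^2\otimes\FF(L^2([\kappa,\infty))),\qquad v_\kappa=v1_{[\kappa,\infty)} .
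\]
We regard $\HH_\kappa$ as the subspace of $\HH$ in which the remaining modes are in the vacuum. Let $H_\kappa$ and $H_\kappa(p)$ be the operators on $\HH_\kappa$ with form factor $v_\kappa$, and set
\[
E_\kappa=\inf\spec H_\kappa,\qquad K_\kappa=H_\kappa-E_\kappa .
\]
Replacing $v$ by $v_\kappa$ in $H$ gives an operator on $\HH$ whose spectrum has infimum $E_\kappa$. By \eqref{eq:phi} it converges to $H$ in norm resolvent sense. Hence $E_\kappa\to E$ as $\kappa\to0$.

\begin{theorem}\label{thm:ini}
For all sufficiently small $\kappa$, the operator $K_\kappa$ and the parity define a reference system of scale $\kappa/2$ in $\HH_\kappa$. In this system $|\sigma_z|_{1/2}\le\sqrt{\chi/2}$.
\end{theorem}

The theorem follows from the next two lemmas.

\begin{lemma}\label{lem:half}
For all $\kappa>0$ and $u,u'\in\DD(K_\kappa^{1/2})$,
\[
|\inn{u,\sigma_zu'}|\le\sqrt{\chi/2}\,\big(\|K_\kappa^{1/2}u\|\,\|u'\|+\|u\|\,\|K_\kappa^{1/2}u'\|\big).
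\]
\end{lemma}

\begin{proof}
The kernel $W^\kappa$ which belongs to $v_\kappa$ satisfies $0\le W^\kappa\le W$. By spin flip symmetry and the inequalities (A2) and (A1) of the appendix,
\[
\log\big\langle e^{-h\int_{-L}^LX_t\,dt}\big\rangle_{L,W^\kappa}\le\frac{h^2}2\Big\langle\Big(\int_{-L}^LX_t\,dt\Big)^2\Big\rangle_{L,W^\kappa}\le L\chi h^2,\qquad h\in\R .
\]
Proposition \ref{prop:FK} now gives $K_\kappa+h\sigma_z\ge-\chi h^2/2$. Thus $\pm\sigma_z\le K_\kappa/h+\chi h/2$ for every $h>0$. Let $u,u'$ be unit vectors, and set $a=\|K_\kappa^{1/2}u\|$ and $a'=\|K_\kappa^{1/2}u'\|$. Then
\[
|\inn{u,\sigma_zu'}|^2\le\inf_{h>0}\Big(\frac{a^2}h+\frac{\chi h}2\Big)\Big(\frac{a'^2}h+\frac{\chi h}2\Big)=\frac\chi2(a+a')^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gap}
The space $\LL_\kappa=\Ran 1_{[0,\kappa/2]}(K_\kappa)$ is one dimensional for all sufficiently small $\kappa$.
\end{lemma}

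\begin{proof}
{\it Step 1.} Let $\psi\in\LL_\kappa$ be a unit vector, and write $K=K_\kappa$. For almost every $\omega\ge\kappa$ the pull-through formula reads
\[
a(\omega)\psi=(K+\omega)^{-1}\big(a(\omega)K\psi-\lambda v(\omega)\sigma_z\psi\big).
\]
We iterate this identity. After $n$ steps the remainder $(K+\omega)^{-n}a(\omega)K^n\psi$ has norm at most $\kappa^{-n}\|N^{1/2}K^n\psi\|$ in $L^2(d\omega;\HH_\kappa)$. This tends to zero, because $N^{1/2}$ is bounded on $\LL_\kappa$ and $\|K^n\psi\|\le(\kappa/2)^n$. Therefore
\[
a(\omega)\psi=-\lambda v_\kappa(\omega)\,g(\omega),\qquad g(\omega)=\sum_{j\ge0}(K+\omega)^{-j-1}\sigma_zK^j\psi .
\]
By Lemma \ref{lem:half}, $\|(K+\omega)^{-1/2}\sigma_z\varphi\|\le\sqrt{2\chi}\,\|\varphi\|$ for $\varphi\in\LL_\kappa$ and $\omega\ge\kappa$. We use this bound for $g$, and $\|\sigma_z\|=1$ for its derivative. Summing the series gives
\begin{equation}\label{eq:g}
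\|g(\omega)\|^2\le8\chi/\omega,\qquad\|g'(\omega)\|\le4/\omega^2,\qquad\omega\ge\kappa .
\end{equation}
In particular $\inn{\psi,N\psi}\le C_1:=8\chi\lambda^2\|\omega^{-1/2}v\|^2$.

{\it Step 2.} For $0<\delta<1$ divide $[\delta,1/\delta]$ into finitely many intervals $I$ of length at most $\delta^3$. Let $q$ be the orthogonal projection in $\mathfrak h$ onto the span of the functions $v1_I$. Suppose $\kappa\le\delta$. Approximating $g$ by a constant on each $I$ and using \eqref{eq:g}, we find
\[
\inn{\psi,d\Gamma(1-q)\psi}\le\epsilon(\delta):=8\chi\lambda^2\int_{\omega\notin[\delta,1/\delta]}\frac{J(\omega)}\omega\,d\omega+16\lambda^2\|v\|^2\delta^2 .
\]
Note that $\epsilon(\delta)\to0$ as $\delta\to0$. The projection $\Gamma(q)1_{N\le M}$ has finite rank on $\HH$. Since $1-\Gamma(q)\le d\Gamma(1-q)$,
\[
\|\psi-\Gamma(q)1_{N\le M}\psi\|^2\le\epsilon(\delta)+C_1/M .
\]
It follows that every sequence of unit vectors $\psi_n\in\LL_{\kappa_n}$ with $\kappa_n\to0$ has a norm convergent subsequence. Its limit is a ground state of $H$, because
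\[
\inn{\psi_n,H\psi_n}=\inn{\psi_n,H_{\kappa_n}\psi_n}\le E_{\kappa_n}+\kappa_n/2\to E
\]
and the quadratic form of $H$ is lower semicontinuous.

{\it Step 3.} Suppose $\dim\LL_{\kappa_n}\ge2$ along a sequence $\kappa_n\to0$. Then Step 2 produces two orthonormal ground states of $H$, which contradicts Proposition \ref{prop:FK}. On the other hand $\LL_\kappa\ne\{0\}$, since $0\in\spec K_\kappa$.
\end{proof}

\section{Renormalization Transformation}\label{sec:ren}

The following theorem absorbs a small even perturbation by a similarity transformation. Its main point is assertion (c).

\begin{theorem}\label{thm:step}
There is an absolute constant $c\ge16$ with the following property. Consider a reference system of scale $\rho$, and even forms $T,V$ with
\[
|T|_1\le1/4,\qquad\|V\|_\rho\le\eta\le1/32 .
\]
Then there are a number $e$ with $|e|\le2\eta\rho$ and an even operator $S$ such that the following holds.
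\begin{enumerate}[(a)]
\item $S-1$ has norm at most $16\eta$ on each of $\XX$, $\XX_+$ and $\XX_-$.
\item $S^{-1}(K+T+V-e)S=K+T'$, where $T'$ is even and $|T'-T|_1\le c\eta$.
\item For every bounded odd $B$ with $|B|_{1/2}<\infty$, the operator $S^{-1}BS$ is odd and
\[
|S^{-1}BS|_{1/2}\le(1+c\eta)\,|B|_{1/2}.
\]
\item If $T$ and $V$ depend analytically on parameters, then so do $e$, $S$ and $T'$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof $C$ denotes absolute constants. For $|z|\le\rho/4$ consider the form $D(z)=Q(K+T+V-z)Q$ on $\Ran Q$. By \eqref{eq:Q},
\[
D(z)=K^{1/2}(1+Y)K^{1/2}\qquad\text{with}\quad\|Y\|\le\tfrac14+2\eta+\tfrac14\le\tfrac34 .
\]
Hence $D(z)$ is invertible and $\|\Lambda D(z)^{-1}\Lambda\|\le8$. The Feshbach map with respect to $P$ is the analytic function
\[
f(z)=\inn{\xi,V\xi}-z-\inn{\xi,VQD(z)^{-1}QV\xi}.
\]
It satisfies $|f(z)+z|\le\eta\rho+8\eta^2\rho\le2\eta\rho<\rho/4$. By Rouch\'e's theorem $f$ has exactly one zero $e$ in $|z|<\rho/4$. This zero is simple, and $|e|\le2\eta\rho$.

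Set $M=K+T+V-e$ and
\[
x=-D(e)^{-1}QV\xi,\qquad y=-(D(e)^*)^{-1}QV^*\xi .
\]
Then $x,y\perp\xi$, and $f(e)=0$ implies
\[
M(\xi+x)=0,\qquad M^*(\xi+y)=0,\qquad\|\Lambda x\|,\ \|\Lambda y\|\le8\eta\rho^{1/2}.
\]
We define
\[
S=1+|x\rangle\langle\xi|-|\xi\rangle\langle y| .
\]
The vectors $x,y,\xi$ lie in the same eigenspace of $\Pi$, so $S$ is even. Assertion (a) follows from $\Lambda\xi=\rho^{1/2}\xi$ and $\Lambda\ge\rho^{1/2}$. As $16\eta\le1/2$, the operator $S$ is invertible, and $S^{-1}-1$ has norm at most $32\eta$ on the three spaces. Assertion (d) is clear from the formulas, since $e$ is a simple zero.

To prove (b), observe that
\[
S\xi=\xi+x,\qquad S^*(\xi+y)=(1+\inn{x,y})\,\xi ,
\]
where $|\inn{x,y}|<1$. Hence $S^{-1}MS$ and its adjoint annihilate $\xi$. The same is then true of
\[
T'-T=S^{-1}(V-e)S+\big(S^{-1}(K+T)S-(K+T)\big).
\]
By (a) and $\|K+T\|_\rho\le5/4$ we have $\|T'-T\|_\rho\le C\eta$. Lemma \ref{lem:upgrade} (a) gives (b).

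To prove (c), write
\[
\inn{u,(S^{-1}BS-B)u'}=\inn{(S^{-1}-1)^*u,BSu'}+\inn{u,B(S-1)u'} .
\]
By (a), the right side is bounded by $C\eta|B|_{1/2}(\|\Lambda u\|\|u'\|+\|u\|\|\Lambda u'\|)$. Since $S$ is even, $S^{-1}BS-B$ is odd. Thus Lemma \ref{lem:upgrade} (b) yields $|S^{-1}BS-B|_{1/2}\le C\eta|B|_{1/2}$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Choice of scales.} Set
\[
b=\sqrt{\chi(\Delta_0,\lambda_0)/2},\qquad m=\sup_{|p-p_0|<1}|\lambda|\,(|\cos\theta|+|\sin\theta|),
\]
and $\eta_*=\min\{1/32,1/(4c)\}$. For $0<\kappa\le1$ and $n\ge0$ let
\[
\rho_n=2^{-n-1}\kappa,\qquad f_n=v1_{[\rho_n,2\rho_n)},\qquad\eta_n=16\,b\,m\,\|\omega^{-1/2}f_n\| .
\]
By Hypothesis \ref{hyp:1}, $\sum_n\eta_n=O(\kappa^{s/2})$. We fix $\kappa$ so small that $\sum_{n\ge0}\eta_n\le\eta_*/2$ and that Theorem \ref{thm:ini} applies at $(\Delta_0,\lambda_0)$.

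Let $(\XX_0,K_0,\xi_0,\Pi_0)$ be the reference system of scale $\rho_0$ given by that theorem. Adding the shells $[\rho_n,2\rho_n)$ one after another, we obtain reference systems $(\XX_n,K_n,\xi_n,\Pi_n)$ of scale $\rho_n$, with $\XX_n=\HH_{2\rho_n}$. They do not depend on $p$, and the form domain of $K_n$ is that of $\Hf$. Write $H^{(n)}(p)=H_{2\rho_n}(p)$.

By \eqref{eq:phi}, the even form $V(p)=H^{(0)}(p)-H^{(0)}(p_0)$ is analytic in $p$, and it vanishes at $p_0$. We choose a ball $\mathcal U$ around $p_0$, of radius less than $\min\{1,\Delta_0\}$, on which
\[
\|V(p)\|_{\rho_0}\le\eta_{-1}:=\eta_*/2 .
\]

{\it Iteration.} We claim that for every $n\ge0$ there are numbers $E_n$, even forms $T_n$, and even operators $S_n$, all analytic in $p\in\mathcal U$, with the following properties. The operator $S_n$ is bounded and invertible on $\XX_n$, on the form domain and on its antidual. Moreover, with $B_n=S_n^{-1}\sigma_zS_n$,
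\begin{gather}
S_n^{-1}\big(H^{(n)}(p)-E_n\big)S_n=K_n+T_n,\label{eq:ind1}\\
|T_n|_1\le c\sum_{j=-1}^{n-1}\eta_j\le\frac14,\qquad|B_n|_{1/2}\le b\prod_{j=-1}^{n-1}(1+c\eta_j)\le2b .\label{eq:ind2}
\end{gather}
For $n=0$ this follows from Theorems \ref{thm:ini} and \ref{thm:step}, applied with $T=0$, $V=V(p)$ and $B=\sigma_z$.

Suppose the claim holds for $n$. The operator $S_n\otimes1$ commutes with the field energy and the field operators of the next shell. Therefore
\[
(S_n\otimes1)^{-1}\big(H^{(n+1)}(p)-E_n\big)(S_n\otimes1)=K_{n+1}+T_n\otimes1+V_n,
\]
where
\[
V_n=\lambda\,B_n\otimes\big(\cos\theta\,\Phi(f_n)+\sin\theta\,\Phi(if_n)\big).
\]
The form $V_n$ is even, because both tensor factors are odd. Lemma \ref{lem:shell} and \eqref{eq:ind2} give $\|V_n\|_{\rho_{n+1}}\le\eta_n$. Let $e$, $S$, $T'$ be given by Theorem \ref{thm:step} for $T=T_n\otimes1$ and $V=V_n$. We set
\[
E_{n+1}=E_n+e,\qquad S_{n+1}=(S_n\otimes1)S,\qquad T_{n+1}=T' .
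\]
By Lemma \ref{lem:shell} and Theorem \ref{thm:step} (b), (c), the claim holds for $n+1$.

{\it Proof of (i).} We regard $S_n$ as an operator on $\HH$ which acts trivially on the modes below $2\rho_n$. Since $\sum_n\eta_n<\infty$, Theorem \ref{thm:step} (a) shows that $S_n$ and $S_n^{-1}$ converge in operator norm, uniformly on $\mathcal U$. The numbers $E_n$ converge uniformly as well. All the vectors $\xi_n$ are identified with $\xi_0\in\HH$. Hence
\[
E(p)=\lim_{n\to\infty}E_n,\qquad\Psi(p)=\lim_{n\to\infty}S_n\xi_0\ne0
\]
are analytic on $\mathcal U$.

By \eqref{eq:ind1}, $S_n\xi_0$ is an eigenvector of $H^{(n)}(p)$ with eigenvalue $E_n$. Let $\widetilde H^{(n)}(p)$ be the operator \eqref{eq:Hp} on $\HH$ with $v$ replaced by $v_{2\rho_n}$. Then for $u\in\DD(\Hf)$,
\[
\inn{\widetilde H^{(n)}(\overline p)u,S_n\xi_0}=E_n\inn{u,S_n\xi_0}.
\]
By \eqref{eq:phi}, $\widetilde H^{(n)}(\overline p)u\to H(\overline p)u$. We let $n\to\infty$ and use $H(\overline p)^*=H(p)$. This shows that $\Psi(p)\in\DD(\Hf)$ and $H(p)\Psi(p)=E(p)\Psi(p)$.

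{\it Proof of (ii).} Let $p\in\mathcal U$ be real. Then $H^{(n)}(p)$ is self-adjoint, so $E_n$ is real. For $r>0$ the form $K_n+T_n+r$ has real part at least $\frac34K_n+r$, and is therefore invertible. By \eqref{eq:ind1}, $E_n-r$ is not in the spectrum of $H^{(n)}(p)$. Thus $E_n=\inf\spec H^{(n)}(p)$.

As in Section \ref{sec:ini}, these infima converge to $\inf\spec H(p)$. The eigenvalue is simple by Proposition \ref{prop:FK}, since $H(p)$ is unitarily equivalent to $H(\Delta,\lambda,0)$.
\end{proof}

\section{The Converse and the Low Temperature Law}\label{sec:low}

In this section we assume Hypothesis \ref{hyp:2}. We also assume $\lambda\neq0$, since otherwise both theorems are immediate. The function $W$ decreases on $[0,\infty)$, and by dominated convergence
\begin{equation}\label{eq:W}
\lim_{t\to\infty}t^{1+s}W(t)=c_W:=\lambda^2c_J\,\Gamma(1+s).
\end{equation}
We define
\begin{equation}\label{eq:phir}
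\overline W(t)=\int_t^\infty W(t')\,dt',\qquad\phi(r)=2G(r)+4\int_0^rG(y)\overline W(r-y)\,dy .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\Psi\in\DD(N^{1/2})$ be the normalized ground state. By Proposition \ref{prop:FK},
\[
G(t)=\inn{\sigma_z\Psi,e^{-|t|(H-E)}\sigma_z\Psi}.
\]
Uniqueness and parity give $\sigma_z\Psi\perp\Psi$, so $G(t)$ decreases to $0$ as $t\to\infty$. The pull-through formula $a(\omega)\Psi=-\lambda v(\omega)(H-E+\omega)^{-1}\sigma_z\Psi$ yields
\[
\int_0^\infty t\,W(t)G(t)\,dt=\inn{\Psi,N\Psi}<\infty .
\]
In view of \eqref{eq:W}, $G\overline W$ is integrable on $[0,\infty)$.

For $A>0$ set $G_A=\min\{G,G(A)\}$, so that $G\le1_{[0,A]}+G_A$ on $[0,\infty)$. Both $G_A$ and $\overline W$ are decreasing. Chebyshev's integral inequality therefore gives
\[
\frac1\ell\int_0^\ell\phi\le\frac2\ell\int_0^\ell G+\frac4\ell\int_0^\ell G\int_0^\ell\overline W
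\le\frac2\ell\int_0^\ell G+\frac{4A}\ell\int_0^\ell\overline W+4\int_0^\infty G_A\overline W .
\]
The right side tends to zero if first $\ell\to\infty$ and then $A\to\infty$. Hence $\phi(r)<1$ for some $r$.

Let $\chi_L=\sup_x\int_{-L}^L\inn{X_xX_z}_{L,W}\,dz$. Integrating (A5) over $z$ gives $\chi_L\le2r+\phi(r)\chi_L$. Thus $\chi\le2r/(1-\phi(r))$.
\end{proof}

We turn to Theorem \ref{thm:wilson} and assume $\chi<\infty$. Let $G_\beta[U]$ be the two-point function of the normalized measure in \eqref{eq:F}, which is a measure on a circle of length $\beta$. Let $E[U]$ be the zero temperature energy defined in \eqref{eq:EU}, so that $E[W]=E$. For kernels $U_0,U_1\ge0$ with $U_0+U_1\le W$, differentiation with respect to the coupling gives
\begin{align}
F_\beta[U_0]-F_\beta[U_0+U_1]&=\frac12\int_0^1\!d\tau\int_{-\beta/2}^{\beta/2}(U_1)_\beta(t)\,G_\beta[U_0+\tau U_1](t)\,dt,\label{eq:dF}\\
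E[U_0]-E[U_0+U_1]&=\frac12\int_0^1\!d\tau\int_\R U_1(t)\,G[U_0+\tau U_1](t)\,dt .\label{eq:dE}
\end{align}
For \eqref{eq:dE} one differentiates at finite $L$ and passes to the limit by (A1) and dominated convergence.

We split the kernel at a range slightly below $\beta$:
\[
R=\beta^{(2+3s)/(2+4s)},\qquad U=W1_{|t|\le R},\qquad U'=W-U .
\]
From now on $\beta$ is so large that $R\le\beta/8$. By $O(\beta^{-\infty})$ we denote quantities which decay faster than any power of $\beta$. We first show that the finite range part does not feel the temperature.

\begin{lemma}\label{lem:finite}
Uniformly in $\tau\in[0,1]$,
\[
\sup_{|t|\le\beta/2}\big|G_\beta[\tau U](t)-G[\tau U](t)\big|+\int_{|t|\ge\beta/2}G[\tau U](t)\,dt=O(\beta^{-\infty}).
\]
Moreover, $F_\beta[U]-E[U]=O(\beta^{-\infty})$.
\end{lemma}

\begin{proof}
Since $G$ is integrable, $\liminf_{r\to\infty}\phi(r)=0$. Fix $r$ with $\phi(r)\le1/2$. Let $\mu(\ell)$ be the expectation of $X_0$ for the kernel $\tau U$, when all spins outside $[-\ell,\ell]$ are set to $+1$. By (A5) and (A1), $\mu(\ell)\le\frac12\mu(\ell-r-R)$ for $\ell>r+R$. Hence
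\[
\mu(\ell)\le2^{1-\ell/(r+R)} .
\]
By (A1) we have $G[\tau U](t)\le\mu(|t|)$ for all $t$, and $G_\beta[\tau U](t)\le\mu(\beta/8)$ for $\beta/8\le|t|\le\beta/2$.

It remains to treat $|t|\le\beta/8$. Condition on the spins outside $[-\beta/4,\beta/4]$. Because $R\le\beta/8$, the measure on the line and the measure on the circle both reduce to the measure on this interval with some boundary condition $\varsigma$. The functions $X_0+X_t\pm X_0X_t$ are increasing. Therefore (A4) gives
\[
|\inn{X_0X_t}^\varsigma-\inn{X_0X_t}^+|\le\inn{X_0+X_t}^+-\inn{X_0+X_t}^\varsigma\le2\inn{X_0+X_t}^+\le4\mu(\beta/8).
\]
Thus $|G_\beta[\tau U](t)-G[\tau U](t)|\le8\mu(\beta/8)$, and the first assertion follows.

The second follows from the first by \eqref{eq:dF} and \eqref{eq:dE} with $U_0=0$ and $U_1=U$. Here we use $U_\beta=U$ on $[-\beta/2,\beta/2]$, as well as $E[0]=-\Delta$ and $F_\beta[0]=-\beta^{-1}\log(2\cosh\beta\Delta)$.
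\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wilson}]
By \eqref{eq:W},
\[
\delta:=\|U'\|_1=O(R^{-s}),\qquad\sup U'\le\sup U'_\beta=O(R^{-1-s}).
\]
Let $\chi_\beta(\tau)$ be the integral of $G_\beta[U+\tau U']$ over the circle. By (A1) and (A3),
\[
0\le\partial_\tau G_\beta[U+\tau U']\le G_\beta[U+\tau U']*U'_\beta*G_\beta[U+\tau U'],
\]
where the convolutions are taken on the circle. Hence $\partial_\tau\chi_\beta\le\delta\chi_\beta^2$. Lemma \ref{lem:finite} gives $\chi_\beta(0)\le\chi+o(1)$. It follows that, for large $\beta$ and $\tau\in[0,1]$,
\[
\int_{-\beta/2}^{\beta/2}\big|G_\beta[U+\tau U']-G_\beta[U]\big|\,dt=O(\delta).
\]
On the line, the same inequalities at finite $L$ give $0\le G[U+\tau U']-G[U]\le G*U'*G$. In particular
\begin{equation}\label{eq:L1}
\|G[U+\tau U']-G[U]\|_1\le\delta\chi^2 .
\end{equation}

We insert these bounds and Lemma \ref{lem:finite} into \eqref{eq:dF} and \eqref{eq:dE}, with $U_0=U$ and $U_1=U'$. The result is
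\begin{align*}
E[U]-F_\beta&=\frac12\int_{-\beta/2}^{\beta/2}U'_\beta(t)\,G[U](t)\,dt+O(R^{-1-2s}),\\
E[U]-E&=\frac12\int_{-\beta/2}^{\beta/2}U'(t)\,G[U](t)\,dt+O(R^{-1-2s}).
\end{align*}
Here $R^{-1-2s}=\beta^{-1-3s/2}$. For $|t|\le\beta/2$ we have $U'_\beta(t)-U'(t)=\sum_{n\ne0}W(t+n\beta)$. Subtracting the two equations gives
\[
\beta^{1+s}(E-F_\beta)=\frac12\int_{-\beta/2}^{\beta/2}G[U](t)\;\beta^{1+s}\sum_{n\ne0}W(t+n\beta)\,dt+O(\beta^{-s/2}).
\]
By \eqref{eq:W}, the function $\beta^{1+s}\sum_{n\ne0}W(t+n\beta)$ is uniformly bounded for $|t|\le\beta/2$. For fixed $t$ it converges to $2c_W\zeta(1+s)$. By \eqref{eq:L1}, $G[U]\to G$ in $L^1(\R)$. Thus the right side converges to $\chi\,c_W\,\zeta(1+s)$.
\end{proof}

\appendix
\section{Ising Representation and Correlation Inequalities}\label{app}

Let $\varphi_0=2^{-1/2}(1,1)\otimes\Omega$. For the following standard facts see \cite{SD,HH,HHS2}.

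\begin{proposition}\label{prop:FK}
Let $\Delta>0$, $\lambda,h\in\R$, and $v,\,\omega^{-1/2}v\in\mathfrak h$. Then
\begin{multline*}
\inn{\varphi_0,e^{-2L(H+h\sigma_z)}\varphi_0}\\
=e^{2L\Delta}\,\mathbb E\exp\Big(\frac12\int_{-L}^L\int_{-L}^LW(t-t')X_tX_{t'}\,dt\,dt'-h\int_{-L}^LX_t\,dt\Big).
\end{multline*}
Inserting $\sigma_z$ at time $t$ on the left corresponds to a factor $X_t$ on the right. Furthermore,
\[
\inf\spec(H+h\sigma_z)=-\lim_{L\to\infty}\frac1{2L}\log\inn{\varphi_0,e^{-2L(H+h\sigma_z)}\varphi_0}.
\]
A ground state of $H$, if it exists, is unique and not orthogonal to $\varphi_0$. The same statements hold for $H_\kappa$.
\end{proposition}

Accordingly we set
\begin{equation}\label{eq:EU}
E[U]=-\Delta-\lim_{L\to\infty}\frac1{2L}\log\mathbb E\exp\Big(\frac12\int_{-L}^L\int_{-L}^LU(t-t')X_tX_{t'}\,dt\,dt'\Big).
\end{equation}

The measures on intervals and circles used above are limits, as $\varepsilon\to0$, of ferromagnetic Ising models on the lattice $\varepsilon\Z$ \cite{SD,HHS3}. These have the pair couplings $\varepsilon^2U(t-t')$ and an additional nearest neighbor coupling $-\frac12\log\tanh(\varepsilon\Delta)$. The following lattice inequalities pass to the limit. For (A1) and (A4) see \cite{FV}.

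\begin{enumerate}[({A}1)]
\item (Griffiths.) For nonnegative couplings and fields, expectations of products of spins are nonnegative and increase with the couplings and fields. In particular they increase when an interval with free boundary conditions is enlarged, or when spins are set to $+1$.

\item (Griffiths--Hurst--Sherman \cite{GHS}.) The function $h\mapsto\log\inn{e^{h\int X_t\,dt}}_{L,U}$ has a nonpositive third derivative for $h\ge0$.

\item (Lebowitz \cite{Lebo}.) At zero field, with free or periodic boundary conditions,
\[
\inn{X_aX_bX_xX_y}-\inn{X_aX_b}\inn{X_xX_y}\le\inn{X_aX_x}\inn{X_bX_y}+\inn{X_aX_y}\inn{X_bX_x}.
\]

\item (Fortuin--Kasteleyn--Ginibre.) The expectation of an increasing function of the spins increases with the boundary condition.

\item (Simon--Lieb.) We use the version of \cite{DCT}. For lattice couplings $j_{yy'}\ge0$, a finite set $S\ni x$ and $z\notin S$, it states that
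\[
\inn{X_xX_z}\le\sum_{y'\in S}\sum_{y\notin S}\tanh(j_{y'y})\,\inn{X_xX_{y'}}_S\,\inn{X_yX_z},
\]
where $\inn{\cdot}_S$ is the measure on $S$ with free boundary conditions. Take $S=[x-r,x+r]$ and a kernel $U\le W$. We bound $\inn{X_xX_{y'}}_S$ by $G(y'-x)$. On the two nearest neighbor bonds leaving $S$ we use $\tanh j\le1$, and elsewhere $\tanh j\le j$. In the limit,
\[
\inn{X_xY}\le\int\inn{X_yY}\,\nu(dy),
\]
where $\nu$ is a measure of total mass at most $\phi(r)$, with $\phi$ as in \eqref{eq:phir}. If $U$ has range $R$, then $\nu$ is supported in $|y-x|\le r+R$. This holds for $Y=X_z$ with $|z-x|>r$ and free boundary conditions. It also holds for $Y=1$ and plus boundary conditions outside an interval containing $S$, as one sees by merging the boundary spins into one vertex $z$.
\end{enumerate}

\end{document}
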